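\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ric}{\operatorname{ric}}

\title{Gravitating vortices twisted by currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the twisted gravitating vortex equations on a compact Riemann surface of any genus, for every positive coupling constant, when the twisting terms are signed measures without cusps. For twisting terms with the signs assumed by Yao, we show that solvability is equivalent to a Troyanov type condition on one effective current, and that solutions are unique up to automorphisms. Without sign assumptions, we determine exactly when the energy functional is proper and solve the equations in that range. This settles existence and uniqueness for singular gravitating vortices and singular Einstein-Bogomol'nyi equations with cone angles below $2\pi$, and gives solutions with arbitrarily large cone angles.
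\end{abstract}

\maketitle

\section{Introduction}

Parallel static strings in the Abelian Higgs model coupled with gravity are described by a metric, a $U(1)$-connection and a Higgs field on the surface transverse to the strings. In the self-dual regime these fields solve the Einstein-Bogomol'nyi equations \cite{Yang}, a special case of the gravitating vortex equations of \cite{AGG}. To allow cone points of the metric and parabolic points of the bundle, Yao \cite{Yao} added source terms and considered the \emph{twisted gravitating vortex equations}
\begin{equation}\label{eq:GV}
\left\{
\begin{array}{rcl}
iF_h+\frac12(|\bm\phi|_h^2-\tau)\omega&=&\eta,\\[2pt]
\operatorname{Ric}\omega-2\alpha i\partial\bar\partial|\bm\phi|_h^2+\alpha\tau(|\bm\phi|_h^2-\tau)\omega&=&\tilde c\,\omega+\xi .
\end{array}\right.
\end{equation}
Here $\bm\phi\neq0$ is a holomorphic section of a line bundle over a compact connected Riemann surface $\Sigma$, and $\alpha,\tau>0$. The unknowns are a K\"ahler metric $\omega$ of given volume $V$ and a Hermitian metric $h$. When $\xi$ and $\eta$ are sums of point masses, the solutions are called \emph{singular gravitating vortices}.

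For $\xi=\eta=0$ and $\tilde c\ge0$, solutions on the sphere were constructed for polystable divisors in \cite{Yang,FPY}. The necessity of polystability, and uniqueness in the absence of automorphisms, were proved in \cite{AGGPY}; see also \cite{PY}. Sufficient conditions for existence in positive genus are given in \cite{AGGP,AGGPY}. For \eqref{eq:GV} itself, the results known to us are those of \cite{Yao}. Theorem 3.10 there gives existence and uniqueness when the genus is at least $2$, the forms $\xi\ge0$ and $\eta\le0$ are smooth, and $\alpha$ is at most a constant $\alpha_*$, which means $\tilde c+\alpha\tau^2\le0$. Theorem 4.3 gives singular solutions in the same range, and Theorem 5.2 gives singular solutions with $\tilde c=0$, of unspecified volume, under a numerical assumption $(\mathbf N)$. Uniqueness of singular solutions, the case $\tilde c>0$, and the meaning of $(\mathbf N)$ in terms of stability were left open.

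In this article $\xi$ and $\eta$ are currents of order zero, that is, finite signed measures. Write $\deg T=T(\Sigma)$ and $\chi=\chi(\Sigma)$, and put
\begin{equation}\label{eq:data}
a=2\alpha\tau,\quad m=\frac{\tau V}{4\pi},\quad c=\frac{2\tilde c}{\tau},\quad B=\frac{\xi}{2\pi},\quad D=[\bm\phi=0]-\frac{\eta}{2\pi},\quad N=\deg D .
\end{equation}
Thus $N$ is the parabolic degree. Integration of \eqref{eq:GV} gives $m>N$ and
\begin{equation}\label{eq:top}
cm+aN+\deg B=\chi .
\end{equation}
We always assume $B(\{p\})<1$ for all $p$, which says that the cone angles are positive.

Our first result concerns $\xi\ge0$, $\eta\le0$, $N>0$. Define
\begin{equation}\label{eq:theta}
\kappa=\sqrt{\frac{\max\{-c,0\}}{a}},\qquad
\theta=1-\max\Big\{\frac Nm,\ \min\{\kappa,1\}\Big\},\qquad B_\theta=B+a\theta D .
\end{equation}
Theorem \ref{thm:main} states that \eqref{eq:GV} is solvable \emph{if and only if} $m>N$ and one of the following holds:
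\begin{enumerate}
\item[(T1)] $\deg B_\theta\ge\chi$, and $B_\theta(\{p\})<1$ for all $p$;
\item[(T2)] $\deg B_\theta<\chi$, and $B_\theta(\{p\})<\frac12\deg B_\theta$ for all $p$;
\item[(T3)] $\deg B_\theta<\chi$, and $B_\theta$ consists of two equal point masses.
\end{enumerate}
The solution is unique, up to dilations in case (T3). If $B_\theta$ is a sum of point masses, these are the conditions of Troyanov \cite{Tr} and Luo-Tian \cite{LT} for a conical metric of constant curvature. The range $\alpha\le\alpha_*$ of \cite{Yao} is the range $\theta=0$.

Our second result drops both sign assumptions. Theorem \ref{thm:signed} shows that the energy functional of \eqref{eq:GV} is proper if and only if an explicit stability condition holds, and that a solution exists in this case. When $\eta$ has no sign, this condition can involve several points simultaneously. Thirdly, for $\eta\le0$ and arbitrary $\xi$, there is exactly one solution whenever $\tilde c+2\alpha\tau^2\le0$ (Theorem \ref{thm:weak}). Without $\xi\geq 0$, stability is not necessary for existence, and uniqueness can fail as soon as $\alpha>\alpha_*$ (Proposition \ref{prop:fail}). We do not treat cusps, $B(\{p\})=1$, and we do not decide solvability for unstable data without signs.

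The article is organized as follows. Section \ref{sec:energy} introduces the energy functional. It is a twisted counterpart of the reduced $\alpha$-K-energy of \cite{AGGPY}, written in the entropy-energy form used by Berman \cite{Be}. Our test functions imitate the deformations to the normal cone of Ross-Thomas \cite{RT}. Section \ref{sec:signed} proves the properness criterion. Section \ref{sec:positive} treats positive twisting. There we extend the sum of squares identity of \cite[Proposition 3.2]{Yao} and \cite{FPY} to measure data, and combine it with a monotonicity argument in the manner of Bando-Mabuchi \cite{BM}. The last two sections specialize to point masses.

\section{Twisting currents \& the energy functional}\label{sec:energy}

Put $b_p=B(\{p\})$ and $n_p=D(\{p\})$. Unless otherwise stated, the \emph{data} $(B,D,a,c,m)$ satisfy \eqref{eq:top} and
\[
a>0,\qquad m>\max\{N,0\},\qquad b_p<1\ \text{ for all }p .
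\]
Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\|df\|^2=\int\frac i{2\pi}\partial f\wedge\bar\partial f$. For a volume form $\mu$, let $\ric\mu$ be $-dd^c$ of the logarithm of its local density. Fix a smooth volume form $\nu$ of mass $1$ with $\ric\nu=\chi\nu$, and write $\langle f\rangle=\int f\nu$. Let $G(x,y)=\log\operatorname{dist}(x,y)^2+O(1)$ be its Green function. For a signed measure $T$, the potential $G_T=\int G(\cdot,y)\,dT(y)$ satisfies $dd^cG_T=T-(\deg T)\nu$ and $\langle G_T\rangle=0$. If $z_p$ is a coordinate centered at $p$, defined on a neighborhood of the closure of $U_p=\{|z_p|<1\}$, we put $d_p=-\log|z_p|^2$ on $U_p$ and $d_p=0$ elsewhere.

\subsection{The equations}
We use the unknowns $\mu=\tau\omega/4\pi$ and $t=|\bm\phi|_h^2/\tau$.

\begin{definition}[twisted gravitating vortex]
A \emph{solution} of \eqref{eq:GV} is an $L^1$ volume form $\mu$ of mass $m$ and a function $t$, both positive almost everywhere, such that $t\mu$, $\log t$ and $\log(e^{at}\mu/\nu)$ are integrable and, as currents,
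\begin{equation}\label{eq:sys}
dd^c\log t=D-(1-t)\mu,\qquad \ric(e^{at}\mu)=B+\big(c+a(1-t)\big)\mu .
\end{equation}
\end{definition}

The next lemma is the Brezis-Merle inequality \cite{BrM}.

\begin{lemma}\label{lem:BM}
Let $T$ have total variation at most $A$, and suppose that its positive part $T^+$ has mass at most $b$ on each ball of radius $r$ centered in a set $K$. If $q>0$ and $qb<1$, then $\int_Ke^{-qG_T}\nu\le C(A,r,b,q)$.
\end{lemma}

\begin{proof}
On the concentric ball of radius $r/2$ we have $G_T\ge G_S-C$, where $S$ is the restriction of $T^+$ to the larger ball. Apply Jensen's inequality with respect to $S/\deg S$, and cover $K$ by finitely many of the smaller balls.
\end{proof}

\begin{lemma}\label{lem:pot}
With $u=G_\mu$ and $t=e^{G_D-\psi}$, the system \eqref{eq:sys} is equivalent to
\begin{equation}\label{eq:pot}
dd^c\psi=(1-t)\mu-N\nu,\qquad \mu=\mathrm{const}\cdot e^{-G_B-cu-a(t+\psi)}\nu .
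\end{equation}
For any solution there is $q>1$ with $\mu,t\mu\in L^q$ and $u,\psi\in W^{2,q}$. In particular $u$ and $\psi$ are H\"older continuous and lie in $H^1$.
\end{lemma}

\begin{proof}
The equivalence follows from \eqref{eq:top}. The measures $\mu$ and $(1-t)\mu$ have no atoms, so $e^{|u|}$ and $e^{|\psi|}$ lie in every $L^q$, $q<\infty$, by Lemma \ref{lem:BM}. The same lemma gives $e^{-G_B}\in L^q$ for some $q>1$. Since $(1+t)e^{-at}$ is bounded, the claim follows from the $L^q$ elliptic estimate.
\end{proof}

\subsection{The functional}
Let $\Ent(\mu)=\int\log(\mu/\nu)\,d\mu$ and $E(\sigma)=-\frac12\iint G\,d\sigma\,d\sigma=\frac12\|dG_\sigma\|^2$. For $\mu\ge0$ of mass $m$ and finite entropy, and $\psi\in H^1$, define
\begin{align*}
W(\mu,\psi)&=\int(t+\psi)\,d\mu+\tfrac12\|d\psi\|^2-N\langle\psi\rangle,\qquad t=e^{G_D-\psi},\\
M(\mu,\psi)&=\Ent(\mu)+\int G_B\,d\mu-cE(\mu)+aW(\mu,\psi)\ \in(-\infty,+\infty].
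\end{align*}
We call $M$ \emph{proper} if $M\ge\varepsilon\Ent-C$ for some $\varepsilon,C>0$.

We use three standard facts. By the Moser-Trudinger inequality, $e^{|f|}$ is bounded in each $L^q$, $q<\infty$, when $f$ is bounded in $H^1$. Dually, sublevel sets of $\Ent$ are weakly compact in $L^1$, and on them $\mu\mapsto G_\mu$ is continuous into the norm topology of $H^1$. Finally, by Jensen's inequality,
\begin{equation}\label{eq:gibbs}
q\int f\,d\mu\ge-\Ent(\mu)+m\log m-m\log\int e^{-qf}\nu .
\end{equation}

\begin{lemma}[Lower bound]\label{lem:lower}
For every measurable $k:\Sigma\to[-A,1]$,
\begin{multline}\label{eq:lower}
M(\mu,\psi)\ge\Ent(\mu)+\int\big(G_B+a(1-k)G_D\big)d\mu\\
+\frac12\iint\big(c+ak(x)k(y)\big)G(x,y)\,d\mu\,d\mu+a\Big(\int k\,d\mu-N\Big)\langle\psi\rangle-C_A .
\end{multline}
\end{lemma}

\begin{proof}
Use $t\ge(1-k)\log t-C$ and $\int(\psi-\langle\psi\rangle)k\,d\mu+\frac12\|d\psi\|^2\ge-E(k\mu)$.
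\end{proof}

The behavior of $M$ under concentration at $p$ is governed by the polynomial
\begin{equation}\label{eq:F}
F_p(v,s)=(1-b_p)v-\frac c2v^2-an_p(v-s)-\frac a2s^2=F_p(v,n_p)-\frac a2(n_p-s)^2 .
\end{equation}

\begin{lemma}[Slopes]\label{lem:slope}
Let $p_1,\dots,p_l$ be distinct points. Let $v_i,\lambda_i>0$ and $s_i,\gamma\in\mathbb R$ satisfy
\[
v_0:=m-\textstyle\sum_i v_i\ge0,\qquad\gamma v_0=0,\qquad\lambda_i(s_i-n_{p_i})=\gamma\quad(1\le i\le l).
\]
Put $S=\sum_i\lambda_iF_{p_i}(v_i,s_i)+a\gamma(\sum_is_i-N)$. If $M$ is bounded below, then $S\ge0$. If $M$ is proper, then $S>0$.
\end{lemma}

\begin{proof}
Take disjoint discs $U_{p_i}$ and let $L\to\infty$. The mean of $|G(\cdot,y)|$ on the disc $\{d_{p_i}>\lambda_iL\}$ is $O(L)$ uniformly in $y$, and is $O(1)$ for each fixed $y\ne p_i$. By dominated convergence, the mean of $|G_T+T(\{p_i\})\lambda_iL|$ on this disc is $o(L)$ for any signed measure $T$. Hence there are $\delta_L\to0$ and subsets $A_i$ of these discs, of at least half their area, on which
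\[
|G_B+b_{p_i}\lambda_iL|\le\delta_LL,\qquad|G_D+n_{p_i}\lambda_iL|\le\delta_LL .
\]
Fix a set $A_0$ of positive area, away from the discs, on which $G_B$ and $G_D$ are bounded. Take
\[
\mu=\sum_{i=0}^lv_i\frac{\nu|_{A_i}}{\nu(A_i)},\qquad\psi=(\gamma+\delta_L)L-\sum_{i=1}^ls_i\min\{d_{p_i},\lambda_iL\}.
\]
The assumptions on $\gamma$ give $t\le C$ almost everywhere with respect to $\mu$. Up to errors $o(L)$ we have $\Ent(\mu)=L\sum\lambda_iv_i$, $2E(\mu)=L\sum\lambda_iv_i^2$ and $\|d\psi\|^2=L\sum\lambda_is_i^2$. Therefore
\[
\frac ML\longrightarrow\sum_i\lambda_i\Big((1-b_{p_i})v_i-\frac c2v_i^2-as_iv_i+\frac a2s_i^2\Big)+a(m-N)\gamma .
\]
Using $\lambda_is_i=\lambda_in_{p_i}+\gamma$ and $\gamma v_0=0$, the limit equals $S$.
\end{proof}

For one point we may take $(v,s)=(m,N)$, or $s=n_p$ and $0<v\le m$. The corresponding slopes are
\begin{equation}\label{eq:onepoint}
F_p(m,N)\qquad\text{and}\qquad F_p(v,n_p),\quad0<v\le m .
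\end{equation}

\section{Twisted gravitating vortex without sign conditions}\label{sec:signed}

\subsection{Properness}
Put $\varrho=N/m$ and $c'=c+a\varrho^2$, and let $k_0=\min\{\kappa,1\}$ with $\kappa$ as in \eqref{eq:theta}. Then
\begin{equation}\label{eq:Frho}
F_p(v,\varrho v)=v\Big(1-b_p-a(1-\varrho)n_p-\frac{c'}2v\Big).
\end{equation}
If $c'<0$, then $c=-a\kappa^2$, $\kappa>|\varrho|$ and
\begin{equation}\label{eq:R}
\frac2aF_p(v,n_p)=(\kappa v-n_p)^2+\frac{2v}a\big(1-b_p-a(1-\kappa)n_p\big).
\end{equation}
In this case let $P=\{p:b_p+a(1+\kappa)n_p\ge1\}$. This set is finite, and $n_p>0$ on it. For $p\in P$ let $R_p(v)$ be the square root of \eqref{eq:R}. Under condition (i) below, it is real and positive for $v\ge0$.

\begin{definition}[stability]\label{def:stable}
The data are \emph{stable} if one of the following holds.
\begin{enumerate}
\item[(S$_+$)] $c'\ge0$, and $b_p+a(1-\varrho)n_p+c'm/2<1$ for all $p\in\Sigma$.
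\item[(S$_-$)] $c'<0$, and
\begin{enumerate}
\item[(i)] $b_p+a(1-k_0)n_p<1$ for all $p\in\Sigma$;
\item[(ii)] $\sum_{p\in P}\big(n_p-R_p(v_p)\big)<N$ for all $v_p\ge0$ with $\sum_{p\in P}v_p=m$.
\end{enumerate}
\end{enumerate}
Condition (ii) is vacuous if $P$ is empty.
\end{definition}

\begin{remark}\label{rem:ii}
If $D\ge0$, then (ii) follows from (i), because $\sum_Pn_p\le N$. In general it does not. Let $\Sigma$ have genus $g\ge2$, let $\xi=0$, let $\bm\phi$ have a single zero of order $n$, and let $\eta$ be smooth with $N=0$. Then (i) holds whenever $am\le2g-2$, while (ii) is equivalent to $an<g$.
\end{remark}

\begin{proposition}\label{prop:proper}
$M$ is proper if and only if the data are stable.
\end{proposition}

\begin{proof}
\emph{Step 1: (S$_+$) implies properness.} Taking $k=\varrho$ in \eqref{eq:lower} gives
\begin{equation}\label{eq:plus}
M\ge\Ent(\mu)+\int G_T\,d\mu-C,\qquad T=B+a(1-\varrho)D+\frac{c'}2\mu .
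\end{equation}
By (S$_+$), the mass of $T^+$ on small balls is at most some $b<1$, uniformly in $\mu$. Lemma \ref{lem:BM} and \eqref{eq:gibbs}, with $q>1$ and $qb<1$, give properness.

\emph{Step 2: (S$_-$), with $\langle\psi\rangle\ge0$.} Take $k=k_0$. Since $k_0m>N$ and $c+ak_0^2\le0$, we get $M\ge\Ent(\mu)+\int G_{B+a(1-k_0)D}\,d\mu-C$. By (i) we conclude as before.

\emph{Step 3: (S$_-$), with $\langle\psi\rangle=-\Lambda<0$.} We first note that
\begin{equation}\label{eq:margin}
N+\kappa v_0+\sum_{p\in P}\big(R_p(v_p)-n_p\big)>0\quad\text{if }v_0,v_p\ge0,\ \ v_0+\sum_Pv_p=m .
\end{equation}
If $P$ is empty, this follows from $\kappa>|\varrho|$. Otherwise $R_p^2=\kappa^2v^2+2e_pv+n_p^2$ with $e_p=(1-b_p)/a-n_p$ and $|e_p|\le\kappa n_p$. So $R_p$ is $\kappa$-Lipschitz, and \eqref{eq:margin} follows from (ii) on adding $v_0$ to one of the $v_p$.

Choose $\varepsilon\in(0,\frac13)$ such that $b_p+a(1+\kappa)n_p<1-3\varepsilon$ off $P$, and such that (i) and \eqref{eq:margin} still hold when $1-b_p$ is replaced by $\beta'_p=1-b_p-3\varepsilon$ on $P$. For the rest of this step, $F_p$ and $R_p$ are formed with $\beta_p'$. Choose disjoint discs $U_p$, $p\in P$, so small that $B^++a(1+\kappa)D^+$ has mass less than $\varepsilon$ on a punctured neighborhood $U_p'\setminus\{p\}$, where $U_p'$ is open and contains $\overline{U_p}$. They do not depend on $(\mu,\psi)$.

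Let $k$ take the values $-\kappa$ and $k_0$, with $k=-\kappa$ outside the discs, and put
\[
f=G_B+a(1-k)G_D-\sum_{p\in P}\big(\beta_p'-a(1-k)n_p\big)d_p .
\]
Outside the discs $f=G_{B+a(1+\kappa)D}$. On $U_p$ we have $f\ge G_{T_p}-C$, where $T_p$ is $(1-3\varepsilon)\delta_p$ plus the restriction of $B^++a(1+\kappa)D^+$ to $U_p'\setminus\{p\}$. By Lemma \ref{lem:BM}, $\int e^{-f/(1-\varepsilon)}\nu\le C$ uniformly in $k$.

Next, $\kappa^2-k(x)k(y)\ge0$. Moreover $-G\ge-C$ everywhere, and $-G(x,y)\ge\min\{d_p(x),d_p(y)\}-C$ on $U_p\times U_p$. Write $v_p=\mu(U_p)$, $s_p=\int_{U_p}k\,d\mu$ and $v_0=m-\sum v_p$. Then \eqref{eq:lower} and \eqref{eq:gibbs} give
\begin{equation}\label{eq:split}
M\ge\varepsilon\Ent(\mu)+\sum_{p\in P}(I_p-a\Lambda s_p)+a\Lambda(\kappa v_0+N)-C,
\end{equation}
where
\begin{multline*}
I_p=\int_{U_p}\big(\beta'_p-a(1-k)n_p\big)d_p\,d\mu\\
+\frac a2\iint_{U_p^2}\big(\kappa^2-k(x)k(y)\big)\min\{d_p(x),d_p(y)\}\,d\mu\,d\mu .
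\end{multline*}
We claim that $k$ can be chosen on $U_p$ so that
\begin{equation}\label{eq:claim}
I_p-a\Lambda s_p\ge a\Lambda\big(R_p(v_p)-n_p\big).
\end{equation}
Together with \eqref{eq:margin} and \eqref{eq:split}, this proves properness.

Drop the index $p$. The claim is trivial if $v=0$, so assume $v>0$. For $L\in[0,\infty]$, set $k=-\kappa$ on the outer part $\{d<L\}$ of $U$ and $k=k_0$ on the inner part $\{d\ge L\}$. Let $\hat d\le L$ be the $\mu$-mean of $d$ on the outer part, with $\hat d=L$ if that part has no mass. Since $\mu$ is absolutely continuous with finite entropy, $\hat d$ and $s$ are continuous in $L\in[0,\infty]$.

In $I$, the outer-outer term vanishes. The outer linear term and the outer-inner term do not change if $d$ is replaced by $\hat d$ on the outer part. The inner terms have nonnegative coefficients, by (i), and $d\ge\hat d$ there. Hence
\[
I\ge\hat d\,\Big(\beta'v-an(v-s)+\frac a2(\kappa^2v^2-s^2)\Big)=\hat d\,F(v,s).
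\]
The function $\hat d\,(n-s)$ vanishes at $L=0$. If it takes the value $\Lambda$, choose such an $L$. Otherwise choose $L=\infty$. In that case $s=-\kappa v$, $\hat d\,(n-s)<\Lambda$, and $F(v,s)=(\beta'-a(1+\kappa)n)v<0$. In both cases $n-s>0$, and by \eqref{eq:F},
\[
I\ge\frac{\Lambda F(v,s)}{n-s}=\frac{a\Lambda}2\,\frac{R(v)^2-(n-s)^2}{n-s}\ge a\Lambda\big(R(v)-n+s\big).
\]
This is \eqref{eq:claim}.

\emph{Step 4: properness implies stability.} By Lemma \ref{lem:slope}, the numbers \eqref{eq:onepoint} are positive. If $c'\ge0$, this gives (S$_+$) by \eqref{eq:Frho}. Let $c'<0$ and suppose that (i) fails at $p$. Then $\kappa<1$ and $n_p>0$. If $n_p\le\kappa m$, then $F_p(n_p/\kappa,n_p)\le0$ by \eqref{eq:R}. If $n_p>\kappa m$, then $1-b_p\le a(1-\kappa)n_p$ gives
\[
F_p(m,N)\le a(\kappa m-N)\Big(\frac{\kappa m+N}2-n_p\Big)<0 .
\]
Both are contradictions, so (i) holds. For (ii), apply Lemma \ref{lem:slope} to the points with $v_p>0$, taking $\gamma=-1$, $s_p=n_p-R_p(v_p)$ and $\lambda_p=1/R_p(v_p)$. Then $F_p(v_p,s_p)=0$, and $S>0$ is the required inequality.
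\end{proof}

\subsection{Existence}

\begin{theorem}[Existence for arbitrary twisting currents]\label{thm:signed}
Let $\Sigma$ have any genus, let $\alpha>0$ and $m>N$, and let $\xi,\eta$ be finite signed measures with $\xi(\{p\})<2\pi$ for all $p$. Then $M$ is proper if and only if the data are stable. In this case $M$ attains its minimum, and every minimizer solves \eqref{eq:GV}.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:proper}. The functional is not identically $+\infty$, as one sees by supporting $\mu$ where $G_D$ is bounded. Along a minimizing sequence $\Ent(\mu)$ is bounded. Hence so are $E(\mu)$, $\int G_B\,d\mu$ and $\int G_D\,d\mu$, and $W\le C$. We have $|\int\psi\,d\mu-m\langle\psi\rangle|\le C\|d\psi\|$. By Jensen's inequality, with $y=\langle\psi\rangle+C+C\|d\psi\|$,
\[
W\ge me^{-y}+(m-N)y+\tfrac12\|d\psi\|^2-C'\|d\psi\|-C' .
\]
So $\psi$ is bounded in $H^1$.

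Pass to a subsequence along which $\mu$ converges weakly in $L^1$, and $\psi$ converges weakly in $H^1$ and almost everywhere. The terms $E(\mu)$ and $\int\psi\,d\mu$ converge. The term $\Ent(\mu)+\int G_B\,d\mu$ is the entropy relative to the finite measure $e^{-G_B}\nu$, so it is lower semicontinuous. The same holds for $\int t\,d\mu$, which is the supremum over $j$ of the convergent terms $\int\min\{t,j\}\,d\mu$. Thus the limit is a minimizer.

At a minimizer, varying $\psi$ gives the first equation of \eqref{eq:pot}. Let $\mu'$ be the multiple of $e^{-G_B-cu-a(t+\psi)}\nu$ of mass $m$. As in Lemma \ref{lem:pot}, $\mu'$ and $t\mu'$ lie in $L^q$ for some $q>1$. By convexity of $\Ent$,
\[
0\le M\big((1-r)\mu+r\mu',\psi\big)-M(\mu,\psi)\le-r\int\log(\mu/\mu')\,d\mu+O(r^2)\qquad(r\to0^+).
\]
Hence $\mu=\mu'$.
\end{proof}

\section{Twisted gravitating vortex with positive twisting}\label{sec:positive}

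In this section $D\ge0$ and $N>0$, so $G_D$ is bounded above. The sign of $B$ is specified in each statement. We also allow $a=0$ in \eqref{eq:pot}, as the end point of a continuity path.

\begin{lemma}\label{lem:t}
Any solution satisfies $t\le1$ and $\langle\psi\rangle\ge0$. Moreover, $\psi$ is the unique minimizer of $W(\mu,\cdot)$, and $W(\mu,\psi)\le m\sup e^{G_D}$.
\end{lemma}

\begin{proof}
Kato's inequality gives $dd^c(\log t)^+\ge(t-1)^+\mu$, and integration gives $t\le1$. Thus $\psi\ge G_D$ and $\langle\psi\rangle\ge0$. By the first equation of \eqref{eq:pot},
\[
W(\mu,\psi+w)-W(\mu,\psi)=\int t(e^{-w}-1+w)\,d\mu+\tfrac12\|dw\|^2 .
\]
This proves minimality, and the last bound follows by comparison with $W(\mu,0)$.
\end{proof}

\subsection{Openness}
For arbitrary $(u,\psi)\in C^0\times C^0$, put $t=e^{G_D-\psi}$, and define $\mu$ of mass $m$ by the second formula of \eqref{eq:pot}. Solutions are the zeros of
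\[
\mathcal P(u,\psi)=\Big(u-G_\mu,\ \psi-\langle\psi\rangle-G_{(1-t)\mu}+\int(1-t)\,d\mu-N\Big)\in C^0\times C^0 .
\]
This map is smooth in $(u,\psi,a,c)$. Together with its derivative, it depends continuously on $e^{-G_B}\in L^q$. Since $G:L^q\to C^0$ is compact, the derivative is Fredholm of index zero. At a solution, its kernel consists of the pairs $(\dot u,\dot\psi)$ such that
\begin{equation}\label{eq:ker}
\begin{gathered}
\ell=-c\dot u-a(1-t)\dot\psi+\mathrm{const},\qquad\int\ell\,d\mu=0,\\
\dot u=G_{\ell\mu},\qquad dd^c\dot\psi=\big((1-t)\ell+t\dot\psi\big)\mu .
\end{gathered}
\end{equation}
A solution is \emph{nondegenerate} if this kernel is zero. The implicit function theorem then applies.

For bounded $\ell$ with $\int\ell\,d\mu=0$, and $\dot\psi\in H^1\cap C^0$, put $\dot u=G_{\ell\mu}$ and
\[
H(\ell,\dot\psi)=\int\ell^2d\mu-c\|d\dot u\|^2+a\Big(\int\big(2(1-t)\ell\dot\psi+t\dot\psi^2\big)d\mu+\|d\dot\psi\|^2\Big).
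\]
If the last equation of \eqref{eq:ker} holds, integration by parts gives
\begin{equation}\label{eq:H}
H(\ell,\dot\psi)=\int\ell\big(\ell+c\dot u+a(1-t)\dot\psi\big)d\mu .
\end{equation}
In particular $H$ vanishes on the kernel.

\begin{proposition}\label{prop:open}
Let $B\ge0$ and $a>0$. Then $H\ge0$ at every solution. If a solution is degenerate, then $\Sigma=\mathbb P^1$, and in a suitable affine coordinate $B+D$ is supported in $\{0,\infty\}$ while $\mu$ and $t$ are rotation invariant.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $B_j,D_j\ge0$ be obtained from $B,D$ by running the heat flow of $\nu$ for times tending to $0$. Their potentials are uniformly bounded above and converge in $W^{1,1}$. By Jensen's inequality, $e^{-G_{B_j}}$ is bounded in some $L^q$ with $q>1$. After decreasing $q$, it converges in $L^q$.

Let $(\hat\mu_j,\hat t_j)$ be defined from the given $(u,\psi)$ with $B_j,D_j$ in place of $B,D$. Then $\hat\mu_j\to\mu$ and $\hat t_j\hat\mu_j\to t\mu$ in $L^q$. So the $C^{2,\gamma}$ functions
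\[
u_j=G_{\hat\mu_j},\qquad\psi_j=\langle\psi\rangle+G_{(1-\hat t_j)\hat\mu_j}
\]
converge uniformly and in $H^1$ to $u$ and $\psi$. Define $(\mu_j,t_j)$ from $(u_j,\psi_j)$, again with $B_j,D_j$. Then $\mu_j/\hat\mu_j\to1$ and $t_j/\hat t_j\to1$ uniformly, $t_j\le C$, and $\nu\le C\mu_j$. Consequently $(\mu_j,t_j)$ solves \eqref{eq:sys} for $(B_j,D_j)$ up to errors bounded by $o(1)\mu_j$.

In a coordinate $z$, identify $2$-forms with their densities with respect to $\frac i{2\pi}dz\wedge d\bar z$. Since $dd^ct_j=t_jdd^c\log t_j+t_j|(\log t_j)_z|^2$ and $B_j,D_j\ge0$, we obtain
\begin{equation}\label{eq:ric}
\ric\mu_j\ge\big(c+a(1-t_j)^2-\varepsilon_j\big)\mu_j+at_j|(\log t_j)_z|^2,\qquad\varepsilon_j\to0 .
\end{equation}

\emph{Step 2: sum of squares.} Choose smooth, uniformly bounded $\ell_j\to\ell$ almost everywhere, with $\int\ell_j\,d\mu_j=0$. Then $\dot u_j=G_{\ell_j\mu_j}\to\dot u$ in $H^1$. The form $H_j$ associated with $(\mu_j,t_j)$ satisfies $H_j(\ell_j,\dot\psi)\to H(\ell,\dot\psi)$.

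Consider the vector field $X_j\partial_z$ with $X_j=(\dot u_j)_{\bar z}/\mu_j$. Bochner's formula and integration by parts give
\begin{gather*}
\int\ell_j^2\mu_j=\int|(X_j)_{\bar z}|^2\mu_j+\int|X_j|^2\mu_j\,\ric\mu_j,\\
\int(1-t_j)\dot\psi\,\ell_j\mu_j=\operatorname{Re}\int\Big(-(1-t_j)\dot\psi_z(\dot u_j)_{\bar z}+t_j\dot\psi\,X_j(\log t_j)_z\,\mu_j\Big).
\end{gather*}
Inserting \eqref{eq:ric}, we find
\begin{multline*}
H_j(\ell_j,\dot\psi)+\varepsilon_j\|d\dot u_j\|^2\ge\int|(X_j)_{\bar z}|^2\mu_j\\
+a\int\big|\dot\psi_z-(1-t_j)(\dot u_j)_z\big|^2+a\int t_j\big|\dot\psi+X_j(\log t_j)_z\big|^2\mu_j .
\end{multline*}
Hence $H\ge0$.

\emph{Step 3: equality.} Let $(\dot u,\dot\psi)\ne0$ be in the kernel. The three integrals on the right then tend to zero. As $1/\mu_j$ is bounded, $X_j\to X=\dot u_{\bar z}/\mu$ in $L^2$ and $(X_j)_{\bar z}\to0$ in $L^2$. So $X\partial_z$ is a holomorphic vector field. Passing to almost everywhere convergent subsequences, we also get
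\begin{equation}\label{eq:equal}
\dot\psi_{\bar z}=(1-t)X\mu,\qquad\dot\psi=-X(\log t)_z .
\end{equation}
In particular $X\not\equiv0$. Differentiating the second identity as a distribution gives $\dot\psi_{\bar z}=-XD+(1-t)X\mu$. Hence $XD=0$.

Both $X\mu=\dot u_{\bar z}$ and $\log\mu$ lie in $W^{1,1}$. Differentiating along almost every line gives $\ell=X_z+X(\log\mu)_z$ almost everywhere. By \eqref{eq:sys},
\[
\ell_{\bar z}=-X\big(B+c\mu+a(1-t)\mu+at_{z\bar z}\big).
\]
On the other hand, \eqref{eq:ker} and \eqref{eq:equal} give $\ell=-c\dot u-a\dot\psi-aXt_z+\mathrm{const}$. Differentiating this yields the same expression without $B$. Hence $XB=0$.

As $D\ne0$, the vector field has a zero, so $\Sigma=\mathbb P^1$. Since $(X\mu)_z=\ell\mu$ and $X(\log t)_z$ are real, the flow of $\operatorname{Im}(X\partial_z)$ preserves $\mu$ and $t$. A nontrivial one-parameter group of M\"obius transformations preserving a finite absolutely continuous measure is a group of rotations. This completes the proof.
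\end{proof}

For weak coupling, a Hardy inequality replaces the sign of $B$.

\begin{proposition}\label{prop:hardy}
Let $B$ be arbitrary, $a\ge0$ and $c+2a\le0$. Then every solution is nondegenerate and satisfies $H\ge0$.
\end{proposition}

\begin{proof}
With $\hat t_j=e^{G_{D_j}-\psi}$ as above, $dd^c(\hat t_j^2)\ge4|(\hat t_j)_z|^2-2\hat t_j^2(1-t)\mu$. Multiply by $\dot\psi^2$, integrate by parts and use the Cauchy-Schwarz inequality. This gives
\[
\|\dot\psi\,d\hat t_j\|^2\le\|\hat t_j\,d\dot\psi\|^2+\int\hat t_j^2(1-t)\dot\psi^2d\mu .
\]
The case $\dot\psi=1$ shows that $\hat t_j\to t$ weakly in $H^1$, so the inequality also holds for $t$. Put $Q=\|d\dot\psi\|^2+\int t\dot\psi^2d\mu$. Since $0\le t\le1$, we deduce $\|d((1-t)\dot\psi)\|^2\le2Q$. Therefore
\[
H\ge\int\ell^2d\mu+a\big(\sqrt2\,\|d\dot u\|-\sqrt Q\big)^2 .
\]
On the kernel this forces $\ell=0$. Then $\dot u=0$ and $dd^c\dot\psi=t\dot\psi\mu$, so $\dot\psi=0$.
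\end{proof}

\subsection{A priori estimates and Closedness}

\begin{proposition}\label{prop:unique}
Let $a>0$. If $B\ge0$, or if $c+2a\le0$, there is at most one nondegenerate solution.
\end{proposition}

\begin{proof}
Put $\lambda=|c|+1$, and consider for $r\in[0,1]$ the data
\[
a_r=(1-r)a,\qquad c_r=c-r\lambda,\qquad B_r=B+r(aN+\lambda m)\nu .
\]
They satisfy \eqref{eq:top}, and $G_{B_r}=G_B$. For $r>0$, all solutions are nondegenerate and have $H\ge0$. Indeed, Proposition \ref{prop:hardy} applies if $r=1$ or $c+2a\le0$. In the remaining case $B_r\geq 0$ has full support, and Proposition \ref{prop:open} applies.

A nondegenerate solution at $r=0$ extends to a smooth branch. Let dots denote derivatives in $r$, and let $\ell=\dot\mu/\mu$. The last equation of \eqref{eq:ker} holds, and
\[
\ell+c_r\dot u+a_r(1-t)\dot\psi=\lambda u+a(t+\psi)+\mathrm{const}.
\]
Since $\psi$ is critical for $W(\mu,\cdot)$, \eqref{eq:H} gives
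\[
0\le H(\ell,\dot\psi)=\int\big(\lambda u+a(t+\psi)\big)\ell\,d\mu=-\frac d{dr}\big(\lambda E(\mu)-aW(\mu,\psi)\big).
\]
By Lemma \ref{lem:t}, $W$ is bounded above. So $E(\mu)=\frac12\|du\|^2$ is bounded along the branch. Since
\[
W\ge(m-N)\langle\psi\rangle-\|du\|\,\|d\psi\|+\tfrac12\|d\psi\|^2\quad\text{and}\quad\langle\psi\rangle\ge0,
\]
$\psi$ is bounded in $H^1$ too. The constant in \eqref{eq:pot} is then bounded above, by Jensen's inequality. The Moser-Trudinger inequality bounds $\mu$ in $L^q$ for some $q>1$. Thus $(u,\psi)$ stays in a compact subset of $C^0\times C^0$, and the branch extends to $r=1$.

At $r=1$ we have $a_1=0$ and $c_1<0$. Two solutions satisfy
\[
0\le\int\log(\mu/\mu')\,d(\mu-\mu')=c_1\|d(u-u')\|^2 .
\]
So $\mu=\mu'$, and $\psi=\psi'$ by Lemma \ref{lem:t}. Any two branches therefore agree at $r=1$. By nondegeneracy, the set where they agree is open and closed, so they agree at $r=0$.
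\end{proof}

\begin{proposition}\label{prop:min}
If $B\ge0$ and $a>0$, every solution $(\mu_0,\psi_0)$ minimizes $M$.
\end{proposition}

\begin{proof}
Let $J(\mu)=E(\mu-\mu_0)$. For $\lambda\ge0$, the functional $M+\lambda J$ is, up to a constant, the functional of the data $(B+\lambda\mu_0,D,a,c-\lambda,m)$. The pair $(\mu_0,\psi_0)$ is a solution for all these data. For $\lambda>0$ it is the only one, by Propositions \ref{prop:open} and \ref{prop:unique}.

For large $\lambda$ we have $\kappa\ge1$, so these data are stable by Remark \ref{rem:ii}. Hence $M+\delta J^2$ is proper for each $\delta>0$. The proof of Theorem \ref{thm:signed} gives a minimizer $(\mu,\psi)$ of $M+\delta J^2$ and shows that it is a solution for $\lambda=2\delta J(\mu)$. If $J(\mu)>0$, uniqueness gives $\mu=\mu_0$, which is absurd. So $\mu=\mu_0$ and $\psi=\psi_0$. Thus $M+\delta J^2\ge M(\mu_0,\psi_0)$ everywhere, and we let $\delta\to0$.
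\end{proof}

\subsection{Rotation invariant solutions}
Let $\Sigma=\mathbb P^1$, let $B,D\ge0$ be supported in $\{0,\infty\}$, and take $\nu$ rotation invariant. Put $x=\log|z|^2$. For invariant $(\mu,t)$, let $v(x)$ and $s(x)$ be the masses of $\mu$ and $(1-t)\mu$ on $\{|z|^2<e^x\}$, and put $y=v'$. The equations \eqref{eq:pot} give
\[
s'=(1-t)y,\qquad(\log t)'=n_0-s,\qquad(\log y+at)'=1-b_0-cv-as .
\]
It follows that
\begin{equation}\label{eq:first}
\frac d{dx}\big(y-F_0(v,s)\big)=0 .
\end{equation}
Since $b_0,b_\infty<1$, we have $y\to0$ at both ends. Hence an invariant solution satisfies
\begin{equation}\label{eq:y}
y=F_0(v,s)>0\quad\text{for }0<v<m,\qquad F_0(m,N)=0 .
\end{equation}

\begin{lemma}\label{lem:football}
Let $B\ge0$ and $a>0$. A degenerate solution exists if and only if \textup{(T3)} holds. In that case any two solutions differ by a dilation fixing the two points.
\end{lemma}

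\begin{proof}
Write $B'=B+a(1-\varrho)D$, so that $\chi-\deg B'=c'm$. If $c'>0$, then $B'=B_\theta$.

A degenerate solution is rotation invariant by Proposition \ref{prop:open}. Apply \eqref{eq:y} at both poles. By \eqref{eq:Frho}, $B'(\{0\})=B'(\{\infty\})=1-c'm/2$. If $c'>0$, this is (T3). Suppose $c'\le0$. Then $n_0,n_\infty>0$, so $v=n_0/\varrho$ lies in $(0,m)$. At this value of $v$,
\[
F_0(v,s)\le F_0(v,n_0)=F_0(v,\varrho v)=\frac{c'}2v(m-v)\le0,
\]
which contradicts \eqref{eq:y}.

Conversely, assume (T3). Then $c'>0$; see the first paragraph of the proof of Theorem \ref{thm:main}. So $B'=b(\delta_0+\delta_\infty)$ with $0<b<1$, $c'm=2-2b$, and $F_0(m,N)=0$. Restrict $M$ to invariant pairs for which each hemisphere has $\mu$-mass $m/2$. On small balls, the measure $T$ of \eqref{eq:plus} has mass at most $\max\{\frac{1+b}2,1-b\}<1$. So $M$ is proper on this class.

The proof of Theorem \ref{thm:signed} gives a minimizer in this class. It satisfies \eqref{eq:pot}, except that the constant may differ on the two hemispheres. Then \eqref{eq:first} holds on each half-line, and $y-F_0(v,s)$ tends to zero at both ends. So $y=F_0(v,s)$ is continuous at $x=0$, the two constants agree, and we have a solution.

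Under (T3), dilations move any solution in a nonconstant continuous family of solutions. So every solution is degenerate, and hence invariant under rotations about $\{0,\infty\}$. Regard $s$ as a function of $v\in[0,m]$. Then $s(0)=0$, $s(m)=N$, $1-s_v=t>0$, and
\[
s_{vv}=-(1-s_v)\frac{n_0-s}{F_0(v,s)} .
\]
By \eqref{eq:F}, the fraction is strictly decreasing in $s$ on the interval where $F_0(v,s)>0$. So the difference of two such functions has no positive interior maximum, and $s(v)$ is unique. Finally, $v'=F_0(v,s(v))$ determines $v(x)$ up to a translation in $x$.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{theorem}[Existence and Uniqueness for positive twisting currents]\label{thm:main}
Let $\Sigma$ have any genus and let $\alpha>0$. Let $\xi$ and $-\eta$ be arbitrary positive currents with $\xi(\{p\})<2\pi$ for all $p$ and $N>0$. Then \eqref{eq:GV} has a solution of volume $V$ if and only if $\tau V>4\pi N$ and one of \textup{(T1)}, \textup{(T2)}, \textup{(T3)} holds. The solution is unique in cases \textup{(T1)} and \textup{(T2)}, and unique up to dilations in case \textup{(T3)}. It minimizes $M$.
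\end{theorem}

\begin{proof}
The condition $m>N$ is necessary, since $\int t\,d\mu=m-N$. Assume it. If $c'\ge0$, then $\theta=1-\varrho$ and $\chi-\deg B_\theta=c'm$. If $c'<0$, then $\theta=1-k_0$ and $\chi-\deg B_\theta=a(k_0N-\kappa^2m)<0$. Also, $\deg B_\theta<\chi$ forces $\chi=2$. In view of Remark \ref{rem:ii}, stability is therefore equivalent to ``(T1) or (T2)''.

In cases (T1) and (T2) a solution exists by Theorem \ref{thm:signed}. All solutions are nondegenerate by Lemma \ref{lem:football}, so uniqueness follows from Proposition \ref{prop:unique}. Case (T3) is Lemma \ref{lem:football}, and minimality is Proposition \ref{prop:min}.

It remains to show that a nondegenerate solution forces stability. Fix $p$, and replace $(B,c)$ by $(B+\varepsilon\delta_p,\,c-\varepsilon/m)$. This changes $e^{-G_B}$ continuously in some $L^q$, $q>1$. So the new data have a solution for small $\varepsilon>0$, and their functional is bounded below by Proposition \ref{prop:min}. By Lemma \ref{lem:slope}, for each pair $(v,s)$ in \eqref{eq:onepoint},
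\[
F_p(v,s)\ge\varepsilon v\Big(1-\frac v{2m}\Big)>0 .
\]
If $c'\ge0$, this is (S$_+$). If $c'<0$, condition (i) needs checking only when $\kappa<1$ and $n_p>0$. Then $v=n_p/\kappa\le N/\kappa<m$ is admissible, and \eqref{eq:R} gives (i).
\end{proof}

\begin{theorem}[Existence and Uniqueness for weak coupling]\label{thm:weak}
Let $\eta\le0$ and $m>N>0$. Let $\xi$ be any finite signed measure with $\xi(\{p\})<2\pi$ for all $p$. If $\tilde c+\alpha\tau^2\le0$, then \eqref{eq:GV} has a solution. If $\tilde c+2\alpha\tau^2\le0$, it has exactly one.
\end{theorem}

\begin{proof}
The first inequality means $\kappa\ge1$, so the data are stable and Theorem \ref{thm:signed} applies. The second means $c+2a\le0$, so Propositions \ref{prop:hardy} and \ref{prop:unique} apply.
\end{proof}

The sign of $\xi$ cannot be removed from Theorem \ref{thm:main}. Note that for smooth $\xi$, stability depends on $\xi$ only through its cohomology class.

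\begin{proposition}\label{prop:fail}
Let $\eta\le0$ be smooth, let $\bm\phi$ vanish somewhere, and let $m>N$. Fix a cohomology class for $\xi$.
\begin{enumerate}
\item For every $\alpha>0$, some smooth $\xi$ in this class admits a solution.
\item If the data are stable and $\tilde c+\alpha\tau^2>0$, some smooth $\xi$ in this class admits at least two solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
For a smooth volume form $\mu$ of mass $m$, the first equation of \eqref{eq:GV} has a unique smooth solution \cite[Theorem 2.7]{Yao}. The second equation then defines a smooth form $\xi_\mu$ in the given class. This proves (1).

For (2), fix a smooth $\xi$ in the class and put $\widehat M(\mu)=\min_\psi M(\mu,\psi)$. Replacing $\xi$ by $\xi_\mu$ adds a linear functional to $\widehat M$. If solutions were always unique, Theorem \ref{thm:signed} would show that $\mu$ minimizes the new functional. So $\widehat M$ would be convex on smooth volume forms.

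Let $n_p>0$. Let $\nu_L\le Ce^L\nu$ be a smooth probability measure supported in $\{d_p>L\}$. For $0\le v<\min\{m,n_p\}$, put $\mu_v=(m-v)\nu+v\nu_L$. The choice $\psi=-v\min\{d_p,L\}$ has $t\le C$ and bounds $\widehat M(\mu_v)$ from above. Inequality \eqref{eq:lower} with $k=1$, together with $\langle\psi\rangle\ge0$ at the minimizer, bounds it from below. The two bounds give, for each fixed $v$,
\[
\widehat M(\mu_v)=\Big(v-\frac{c+a}2v^2\Big)L+O(1).
\]
Since $c+a>0$, this is not convex in $v$ for large $L$.
\end{proof}

We leave open the exact range of uniqueness for signed $\xi$ within $1\le\kappa^2<2$.

\section{Singular gravitating vortices}\label{sec:singular}

Now take
\[
\xi=2\pi\sum_j(1-\beta_j)[q_j],\qquad\eta=-2\pi\sum_k\alpha_k[r_k],\qquad\beta_j,\alpha_k>0 .
\]
Then $n_p$ is the order of $\bm\phi$ at $p$ plus the parabolic weight at $p$. The number $\beta_p=1-b_p$ equals $\beta_j$ at $q_j$, and $1$ elsewhere. Put $\tilde\chi=\chi-\sum_j(1-\beta_j)$, and assume $m>N>0$.

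\begin{theorem}[Existence and Uniqueness of singular gravitating vortices]\label{thm:singular}
\leavevmode
\begin{enumerate}
\item If all $\beta_j<1$, a singular gravitating vortex of volume $V$ exists if and only if one of \textup{(T1)--(T3)} holds. It is unique, up to dilations in case \textup{(T3)}. This covers every genus and every sign of $\tilde c$.
\item For arbitrary $\beta_j>0$, a solution exists whenever the data are stable. It is unique if $\tilde c+2\alpha\tau^2\le0$.
\item If $\tilde\chi\le0$, stability is the condition
\[
2\alpha\tau\,n_p\Big(1-\sqrt{\frac{-\tilde c}{\alpha\tau^2}}\,\Big)<\beta_p\qquad\text{for all }p .
\]
\end{enumerate}
In every solution, $\omega$ has cone angle $2\pi\beta_j$ at $q_j$, $h$ has a parabolic singularity of order $2\alpha_k$ at $r_k$, and both are smooth elsewhere.
\end{theorem}

\begin{proof}
Parts (1) and (2) are Theorems \ref{thm:main}, \ref{thm:signed} and \ref{thm:weak}. For (3), we have $c'm=\tilde\chi-aN(1-\varrho)<0$, so stability is condition (i).

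By Lemma \ref{lem:pot}, $u$ and $\psi$ are H\"older continuous, and hence so is $t$. By \eqref{eq:pot}, near $q_j$ the density of $\omega$ is $|z|^{2\beta_j-2}$ times a positive H\"older function. Likewise, near $r_k$ the metric $h$ is $|z|^{2\alpha_k}$ times such a function. Smoothness elsewhere follows from Schauder estimates.
\end{proof}

\section{Singular Einstein-Bogomol'nyi equations}

Keep the notation of Section \ref{sec:singular}, with all $\beta_j<1$, and let $\tilde c=0$. Then $2\alpha\tau N=\tilde\chi$ and $\Sigma=\mathbb P^1$, while the volume is a free parameter. Since $c'=a\varrho^2>0$, Theorem \ref{thm:main} and \eqref{eq:Frho} give the following.

\begin{theorem}[Existence and Uniqueness of singular cosmic strings]
The singular Einstein-Bogomol'nyi equations have a solution of volume $V>4\pi N/\tau$ if and only if one of the following holds.
\begin{enumerate}
\item For all $p\in\mathbb P^1$,
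\begin{equation}\label{eq:EB}
\beta_p-2\alpha\tau n_p+\frac{8\pi\alpha N}V\Big(n_p-\frac N2\Big)>0 .
\end{equation}
\item All zeros of $\bm\phi$, cone points and parabolic points lie in a set of two points, and the left side of \eqref{eq:EB} vanishes at both.
\end{enumerate}
The solution is unique in the first case, and unique up to dilations in the second.
\end{theorem}

\begin{remark}
Assumption $(\mathbf N)$ of \cite{Yao} reads $\beta_p>2\alpha\tau n_p$ for all $p$. It is the limit of the stability condition \eqref{eq:EB} as $V\to\infty$, and it gives exactly one solution for each sufficiently large volume. It is not necessary for existence. For example, take three cone points with $\beta_j=\frac12$, no parabolic points, and a Higgs field vanishing only at $q_1$. Then $(\mathbf N)$ fails at $q_1$, while \eqref{eq:EB} holds for every $V>4\pi N/\tau$.
\end{remark}

\end{document}
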